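\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\RF}{\mathfrak K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\DeclareMathOperator*{\EE}{\mathbf E}
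\DeclareMathOperator{\ask}{ask}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title{Sizes of kernels under Knuth duality:\\ all finite rings and all moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Rossmann showed that over finite quotients of discrete valuation rings, Knuth
duality preserves average sizes of kernels up to explicit factors. We extend his
theorem to every finite commutative ring and every positive moment of the size of
the kernel. His identities become two-sided inequalities, and we find the optimal
exponents for each ring and each moment. Over Frobenius rings, we determine all
homogeneous inequalities between the moments of a module representation and those
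of any one of its duals, and we show that the first moment accounts for all
polynomial identities. We also obtain a sharp inequality involving three duals at
once, and inequalities between class sizes and character degrees of $p$-groups.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Average sizes of kernels.}
Let $R$ be a finite commutative ring. Following \cite{ask2}, a \emph{module
representation} is a homomorphism $\theta\colon M\to\Hom(V,W)$; here $M$, $V$,
and $W$ are finite $R$-modules. For real $m>0$, let $\ask^m(\theta)$ be the
average of $\card{\Ker(a\theta)}^m$ over $a\in M$. The numbers
$\ask(\theta)=\ask^1(\theta)$ count orbits and conjugacy classes of suitable
groups \cite{ask}, and second moments also give class numbers
\cite[\S7]{ask2}. We use the normalisation
\[
  \beta_m(\theta):=\frac{\ask^m(\theta)}{\card V^m}
  =\frac1{\card M}\sum_{a\in M}\card{\Img(a\theta)}^{-m}\in(0,1].
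\]

\paragraph{Knuth duality.}
Interchanging two of the three modules, and passing to $R$-duals where
necessary, produces the \emph{Knuth duals} $\theta^\circ$, $\theta^\vee$, and
$\theta^\bullet$; see \S\ref{ss:knuth}. The main result of \cite{ask2}
(Theorem~5.2 and Remark~5.5 there) says that if $R$ is a product of finite
quotients of discrete valuation rings, then
\begin{equation}
  \label{eq:old}
  \beta_1(\theta)=\beta_1(\theta^\circ)=\beta_1(\theta^\vee)=\beta_1(\theta^\bullet).
  \tag{$\star$}
\end{equation}
Rossmann asks in \cite[\S5.2]{ask2} for an analogue for higher moments. The
answer given there expresses $\ask^m(\theta^\bullet)$ as the first moment of
another module representation. It does not compare $\ask^m(\theta^\bullet)$
with the moments of $\theta$.

\paragraph{All rings and all moments.}
Let $t$ be the Cohen--Macaulay type of $R$, so that $t=1$ if and only if $R$ is
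a Frobenius ring. Write $\mu=\max(m,1/m)$. Suppose that $W$ embeds into a free
module; this is automatic if $t=1$ and cannot be omitted otherwise. Our main
result, Theorem~\ref{thm:main}, states that
\begin{equation}
  \label{eq:new}
  \beta_m(\theta)^{e_\sigma}\le\beta_m(\theta^\sigma)\le\beta_m(\theta)^{1/e_\sigma},
  \qquad e_\circ=\mu,\quad e_\vee=t,\quad e_\bullet=\mu t,
  \tag{$\dagger$}
\end{equation}
and that each exponent is optimal for every $R$ and every $m$. The case $m=t=1$
is \eqref{eq:old}. In particular, \eqref{eq:old} characterises Frobenius rings.

\paragraph{Further relations.}
Different moments are also linked. For $m\ge1$,
\begin{equation}
  \label{eq:recip}
  \beta_m(\theta)^{1/m}\le\beta_{1/m}(\theta^\circ).
  \tag{$\ddagger$}
\end{equation}
Theorem~\ref{thm:complete} shows that \eqref{eq:recip} and log-convexity in $m$
are the only constraints: up to scaling and approximation, every pair of
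functions which they allow occurs as
$(\log\beta_m(\theta),\log\beta_m(\theta^\circ))$. The same theorem gives such a
description for $\theta^\vee$ over every ring, for $\theta^\bullet$ over
Frobenius rings, and for the first moments of all duals together over every
ring. The inequalities themselves are elementary. The main work lies in showing
that there are no others, for which we use random cubical arrays with prescribed
support (\S\ref{s:staircase}).

Over a Frobenius ring, \eqref{eq:old} accounts for all polynomial identities
between the integral moments of $\theta$, $\theta^\circ$, and $\theta^\bullet$
(Theorem~\ref{thm:independent}). There is, however, a further inequality
involving all three, and it completes the description of their moments of
orders $m\le1/2$ and $m=1$ (Theorem~\ref{thm:three}). Two regions are not
determined here: that of all three duals at the remaining moments (see
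\S\ref{ss:large}), and that of the pair $(\theta,\theta^\bullet)$ across
different moments when $t>1$.

\paragraph{Related work.}
The first equality in \eqref{eq:old} goes back to Linial and Weitz; see
\cite[Lem.~2.1]{ask}. A group-theoretic case of the last is due to O'Brien and
Voll \cite{OBV}. Over $\FF_q$, the number $-\log_q\beta_1(\theta)$ is the analytic
rank of Gowers and Wolf \cite{GW}. Eberhard \cite[\S2]{Ebe} records its symmetry
for arbitrary finite abelian groups and Pontryagin duals. Over Frobenius rings,
Pontryagin duals and $R$-duals agree by work of Wood \cite{Woo}, so we do not
regard the case $m=t=1$ of \eqref{eq:new} as new. It is also known that a matrix
and its transpose always have images of equal size precisely when the ring is
Frobenius; see Bilardi and Fantozzi \cite[\S4.3]{BF}. We know of no earlier
form of \eqref{eq:new} with $m\ne1$ or $t>1$, nor of the completeness results.

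Our arrays are three-dimensional relatives of the staircase supports studied by
Rossmann and Voll \cite{RV}. The idea of reading off a rank from the covers of a
support comes from the theory of slice rank; see Sawin and Tao \cite{ST} and,
for a weighted version, Christandl, Lysikov, and Zuiddam \cite{CLZ}.

\subsection*{\textit{Notation}}

Throughout, $R$ is a non-zero finite commutative ring with identity, and all
modules are finite. Homomorphisms act on the right. We write $U^*=\Hom(U,R)$.
The symbol $\EE$ denotes expectation; variables ranging over a module are
uniformly distributed.

\section{Module representations and their profiles}

\subsection{Duals over finite rings}

The \emph{type} of $R$ is
\[
  t=\max_{\fm}\ \dim_{R/\fm}\Ann_R(\fm)\ge1,
\]
where $\fm$ runs over the maximal ideals of $R$. For example,
$\FF_q[X_1,\dotsc,X_t]/(X_1,\dotsc,X_t)^2$ has type $t$. A module $U$ is
\emph{torsionless} if the evaluation map $U\to U^{**}$ is injective or,
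equivalently, if $U$ embeds into a free module. Dual modules are torsionless.
We have $t=1$ if and only if $R$ is (quasi-)Frobenius, and then every finite
module is reflexive; see \cite[Thms~15.11, 15.27]{Lam}.

\begin{lemma}
  \label{lem:type}
  Let $\lambda\colon U\to U'$ be a homomorphism. Then:
  \begin{enumerate}
  \item $\card{U^*}\le\card U^t$.
  \item $\card{\Img(\lambda^*)}\le\card{\Img(\lambda)}^t$.
  \item If $U'$ is torsionless, then $\card{\Img(\lambda)}\le\card{\Img(\lambda^*)}^t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) holds for simple modules since $(R/\fm)^*\approx\Ann_R(\fm)$. It
  follows in general by induction on the length, as $\Hom(\,\cdot\,,R)$ is left
  exact. For (ii), note that $\lambda^*$ factors through $\Img(\lambda)^*$. In
  (iii), evaluation embeds $\Img(\lambda)$ into $\Img(\lambda^{**})$, and we apply
  (ii) to $\lambda^*$.
\end{proof}

\subsection{Knuth duals}
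\label{ss:knuth}

Given $\theta\colon M\to\Hom(V,W)$, write $x*a=x(a\theta)$. As in
\cite[\S4.1]{ask2}, define
\begin{alignat*}{2}
  \theta^\circ&\colon V\to\Hom(M,W),&\qquad x&\mapsto(a\mapsto x*a),\\
  \theta^\vee&\colon M\to\Hom(W^*,V^*),& a&\mapsto(a\theta)^*,\\
  \theta^\bullet&\colon W^*\to\Hom(V,M^*),&\psi&\mapsto
  \bigl(x\mapsto(a\mapsto(x*a)\psi)\bigr).
\end{alignat*}
Then $\theta^{\circ\circ}=\theta$ and $\theta^{\bullet\circ}=\theta^{\circ\vee}$.
\textbf{From now on, $W$ is always assumed to be torsionless.} All three duals
inherit this property.

We call $\theta$ \emph{free} if $M$, $V$, and $W$ are free. In that case, after
choosing bases, $\theta$ is given by a three-dimensional array $T$ over $R$. For
$\{i,j,k\}=\{1,2,3\}$, let $\theta_{ij}$ be the module representation in which the
$i$th index of $T$ is contracted with the parameter, the $j$th index labels rows,
and the $k$th labels columns. By \cite[\S4.4]{ask2}, we may identify
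\begin{equation}
  \label{eq:axes}
  \theta=\theta_{12},\qquad\theta^\circ=\theta_{21},\qquad
  \theta^\vee=\theta_{13},\qquad\theta^\bullet=\theta_{32}.
\end{equation}
In particular, each of the three dualities is an involution on free module
representations.

\subsection{Profiles and their limits}

The \emph{profile} of $\theta$ is the function
\[
  P_\theta\colon(0,\infty)\to[0,\infty),\qquad m\mapsto-\log\beta_m(\theta).
\]
Call a function on $(0,\infty)$ \emph{admissible} if it is non-negative and
concave. Profiles are admissible by H\"older's inequality. An admissible
function $f$ has a \emph{supporting line} at each $s>0$, that is, a function
$u+vm\ge f(m)$ with equality at $m=s$. Since $f\ge0$, we have $u,v\ge0$. Hence
\begin{equation}
  \label{eq:concave}
  f(m)\le\max(1,m/s)\,f(s)\qquad(m,s>0).
\end{equation}

\begin{defn}
  Let $\sigma_1,\dotsc,\sigma_r$ be words in $\circ,\vee,\bullet$ and let
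  $I\subset(0,\infty)$. A tuple $(f_1,\dotsc,f_r)$ of real functions on $I$ is a
  \emph{limit of} $(P_{\theta^{\sigma_1}},\dotsc,P_{\theta^{\sigma_r}})$ \emph{on}
  $I$ if, for each finite $S\subset I$ and $\varepsilon>0$, there are $\theta$ and
  $\lambda>0$ with
  \[
    \lvert\lambda P_{\theta^{\sigma_i}}(m)-f_i(m)\rvert<\varepsilon
    \qquad(m\in S,\ 1\le i\le r).
  \]
  Unless stated otherwise, $I=(0,\infty)$.
\end{defn}

A weak inequality between continuous, positively homogeneous expressions in
finitely many values of profiles holds for all $\theta$ if and only if it holds
for all limits. Describing the limits therefore amounts to listing all such
inequalities. Profiles are additive on direct sums, and Knuth duality commutes
with direct sums. Thus the limits form a convex cone. Every limit constructed
below is approximated by free module representations.

\section{Staircase arrays}
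\label{s:staircase}

Fix a maximal ideal $\fm$ such that $\fs=\Ann_R(\fm)$ has dimension $t$ over
$\RF=R/\fm$. Let $q=\card\RF$. Bars denote reduction modulo $\fm$.

\subsection{Spans of random vectors}

\begin{lemma}
  \label{lem:random}
  Let $v_1,\dotsc,v_n$ be independent random vectors in a finite $\RF$-vector
  space, where $v_j$ is uniform in a fixed subspace of dimension at least $j$.
  Let $d$ be the dimension of their span. For $m>0$, there is a constant
  $C=C(q,m)$ with
  \[
    \EE q^{-md}\le q^{-mn}\exp\bigl(C(1+\log n)^2\bigr).
  \]
\end{lemma}
\begin{proof}
  Call $j$ redundant if $v_j$ lies in the span of $v_1,\dotsc,v_{j-1}$. If exactly
  $r-1$ indices below $j$ are redundant, then this span has dimension $j-r$. The
  conditional probability that $j$ is redundant is then at most $q^{-r}$. Hence a
  given $r$-set is the set of redundant indices with probability at most
  $q^{-(1+\dotsb+r)}\le q^{-r^2/2}$. With $z=m+\log_qn$, we obtain
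  \[
    \EE q^{m(n-d)}\le\sum_{r\ge0}n^rq^{mr-r^2/2}
    =q^{z^2/2}\sum_{r\ge0}q^{-(r-z)^2/2}.
  \]
  The last sum is bounded in terms of $q$ alone.
\end{proof}

\subsection{Profiles of staircase arrays}

For $c=(c_1,c_2,c_3)\in\RR_{\ge0}^3$, a non-empty finite set
$\cC\subset\RR_{\ge0}^3$, and $\{i,j,k\}=\{1,2,3\}$, put
\[
  \ell_{ij}^c(m)=c_i+(c_j+tc_k)m,\qquad
  L_{ij}^{\cC}(m)=\min_{c\in\cC}\ell_{ij}^c(m).
\]

\begin{thm}
  \label{thm:staircase}
  For each $\cC$, the six functions $L_{ij}^{\cC}$ together form a limit of the six
  profiles $P_{\theta_{ij}}$ of free module representations.
\end{thm}
\begin{proof}
  Fix a finite set $S\subset(0,\infty)$. For $n\ge1$, let $\cC_n$ be obtained from
  $n\cC$ by rounding all coordinates up to integers. Write
  $L_{ij}=L_{ij}^{\cC_n}$, so that $L_{ij}(m)/n\to L^{\cC}_{ij}(m)$. Let
  $N=\Lambda n$, where the integer $\Lambda$ is independent of $n$ and so large
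  that $N$ exceeds all coordinates of points of $\cC_n$ and
  \begin{equation}
    \label{eq:N}
    \min(1,m)\,N\ge L_{ij}(m)\qquad\text{for all $m\in S$ and all $i\ne j$.}
  \end{equation}
  Let $T$ be a random $N\times N\times N$ array with independent entries, defined
  as follows. If $h>c_1$, $r>c_2$, and $s>c_3$ for some $c\in\cC_n$, then
  $T(h,r,s)=0$. Otherwise, $T(h,r,s)$ is uniform in $\fs$.

  We estimate $\beta_m(\theta_{12})$ for $m\in S$. For $a\in R^N$, the matrix
  $a\theta_{12}=\bigl(\sum_ha_hT(h,r,s)\bigr)_{r,s}$ only depends on $\bar a$. Its
  image is the $\RF$-span of its rows within $\fs^N$. If $d(a)$ denotes the
  dimension of this span, then $\beta_m(\theta_{12})=\EE_aq^{-md(a)}$.

  \smallskip\noindent\textit{Lower bound.}
  Let $c\in\cC_n$. With probability $q^{-c_1}$, the first $c_1$ entries of $\bar a$
  vanish. In that case, all but the first $c_2$ rows of $a\theta_{12}$ lie in
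  $\fs^{c_3}\times0$, whence $d(a)\le c_2+tc_3$. Thus, for every $T$,
  \begin{equation}
    \label{eq:lower}
    \beta_m(\theta_{12})\ge q^{-L_{12}(m)}.
  \end{equation}

  \smallskip\noindent\textit{Upper bound.}
  Fix $a$ with $\bar a\ne0$, and let $h$ be the position of the first non-zero
  entry of $\bar a$. If $T(h,r,s)$ is required to vanish, then so is $T(h',r,s)$
  for all $h'\ge h$, and the $(r,s)$ entry of $a\theta_{12}$ is zero. The other
  entries of $a\theta_{12}$ are independent and uniform in $\fs$. The rows are
  therefore independent, and row $r$ is uniform in $\fs^{\lambda_r}\times0$, where
  \[
    \lambda_r=\min\bigl(\{N\}\cup\{c_3:c\in\cC_n,\ c_1<h,\ c_2<r\}\bigr).
  \]
  Put
  \[
    \rho_h=\min\bigl(\{N\}\cup\{c_2+tc_3:c\in\cC_n,\ c_1<h\}\bigr).
  \]
  For $1\le r\le\rho_h$, we have $t\lambda_r\ge\rho_h-r+1$. This is clear if
  $\lambda_r=N$. Otherwise, $\lambda_r=c_3$ for some $c$ with $c_1<h$ and
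  $c_2\le r-1$, and then $tc_3\ge\rho_h-c_2$. We may thus apply
  Lemma~\ref{lem:random} to the rows $\rho_h,\rho_h-1,\dotsc,1$, in this order.
  This gives
  \[
    \EE_Tq^{-md(a)}\le Kq^{-m\rho_h},\qquad
    K=\exp\bigl(C(1+\log N)^2\bigr),
  \]
  which is trivial if $\rho_h=0$. By the definition of $\rho_h$ and \eqref{eq:N},
  we have $h-1+m\rho_h\ge L_{12}(m)$. A given $h$ occurs with probability at most
  $q^{-(h-1)}$, and $\bar a=0$ with probability $q^{-N}$. Hence
  \begin{equation}
    \label{eq:upper}
    \EE_T\beta_m(\theta_{12})\le q^{-N}+K\sum_{h=1}^Nq^{-(h-1)-m\rho_h}
    \le(N+1)K\,q^{-L_{12}(m)}.
  \end{equation}

  The construction treats the three indices alike, so \eqref{eq:lower} and
  \eqref{eq:upper} hold for each pair $(i,j)$. By Markov's inequality, there is a
  single $T$ for which each of the $6\card S$ numbers $\beta_m(\theta_{ij})$ is at
  most $7\card S$ times its expectation. For this $T$,
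  \[
    P_{\theta_{ij}}(m)=L_{ij}(m)\log q+O\bigl((1+\log n)^2\bigr)\qquad(m\in S).
  \]
  Divide by $n\log q$ and let $n\to\infty$.
\end{proof}

We need one further limit.

\begin{ex}[Scalar matrices]
  \label{ex:scalar}
  Let $s_1,\dotsc,s_t$ be a basis of $\fs$. Define $\theta\colon R^t\to\Mat_N(R)$ by
  $a\theta=(a_1s_1+\dotsb+a_ts_t)1_N$. The image of $a\theta$ has size $q^N$
  unless $\bar a=0$, and $a\theta$ is symmetric. The map $\psi\theta^\bullet$ sends
  $x$ to $(x\psi)(s_1,\dotsc,s_t)$, so its image has size $q$ unless $\bar\psi=0$.
  Therefore,
  \[
    \beta_m(\theta)=\beta_m(\theta^\vee)=q^{-t}+(1-q^{-t})q^{-Nm},\qquad
    \beta_m(\theta^\bullet)=q^{-N}+(1-q^{-N})q^{-m}.
  \]
  Letting $N\to\infty$, we see that the triple of functions $(t,t,m)$ is a limit
  of $(P_\theta,P_{\theta^\vee},P_{\theta^\bullet})$.
\end{ex}

\section{Effects of Knuth duality on moments I: pairs}

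\subsection{Reciprocity and transposition}

Let $\delta(a,x)=1$ if $x*a=0$ and $\delta(a,x)=0$ otherwise. Then
\begin{equation}
  \label{eq:marginals}
  \EE_x\delta(a,x)=\card{\Img(a\theta)}^{-1},\qquad
  \EE_a\delta(a,x)=\card{\Img(x\theta^\circ)}^{-1}.
\end{equation}

\begin{prop}
  \label{prop:basic}
  \quad
  \begin{enumerate}
  \item $P_{\theta^\circ}(m)\le mP_\theta(1/m)$ for $0<m\le1$, with equality for
    $m=1$.
  \item $P_{\theta^\vee}(m)\le P_\theta(tm)$ and
    $P_\theta(m)\le P_{\theta^\vee}(tm)$ for $m>0$.
  \item $P_{\theta^{\vee\circ}}(m)\le P_{\theta^\bullet}(tm)$ and
    $P_{\theta^\bullet}(m)\le P_{\theta^{\vee\circ}}(tm)$ for $m>0$.
  \item Each of $P_\theta(1)$, $P_{\theta^\vee}(1)$, and $P_{\theta^\bullet}(1)$ is at
    most $t$ times each of the others.
  \end{enumerate}
\end{prop}
\begin{proof}
  \quad
  \begin{enumerate}
  \item Use Minkowski's inequality in $L^{1/m}(M)$, with respect to the uniform
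    probability measure. Since $\delta^{1/m}=\delta$, \eqref{eq:marginals} gives
    \[
      \beta_{1/m}(\theta)^m=\bigl\lVert\EE_x\delta(\,\cdot\,,x)\bigr\rVert_{1/m}
      \le\EE_x\lVert\delta(\,\cdot\,,x)\rVert_{1/m}=\beta_m(\theta^\circ).
    \]
    For $m=1$, both sides equal $\EE_{a,x}\delta(a,x)$.
  \item Apply Lemma~\ref{lem:type}(ii)--(iii) to each $a\theta$.
  \item The maps $\psi\theta^\bullet\colon V\to M^*$ and
    $\psi\theta^{\vee\circ}\colon M\to V^*$ are induced by the same bilinear form.
    Each therefore factors through the dual of the other, and
    Lemma~\ref{lem:type}(ii) applies.
  \item By (i), the operation $\circ$ preserves the value of a profile at $1$. By
    \eqref{eq:concave}, $P(t)\le tP(1)$ for each profile $P$. Now (ii) compares
    $\theta$ with $\theta^\vee$, and (iii) compares $\theta^\vee$ with
    $\theta^\bullet$. Finally, (ii) compares $\theta^\circ$ with
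    $\theta^{\circ\vee}=\theta^{\bullet\circ}$, and hence $\theta$ with
    $\theta^\bullet$. \qedhere
  \end{enumerate}
\end{proof}

If $R$ is Frobenius, then (ii)--(iii) show that
\begin{equation}
  \label{eq:frob}
  P_{\theta^\vee}=P_\theta,\qquad P_{\theta^{\circ\vee}}=P_{\theta^\circ},\qquad
  P_{\theta^{\vee\circ}}=P_{\theta^\bullet}.
\end{equation}
In that case, only $P_\theta$, $P_{\theta^\circ}$, and $P_{\theta^\bullet}$ need to be
considered.

\subsection{The duality theorem}

\begin{thm}
  \label{thm:main}
  Let $R$ have type $t$, let $m>0$, and let $\mu=\max(m,1/m)$. For each module
  representation $\theta\colon M\to\Hom(V,W)$ with $W$ torsionless:
  \begin{enumerate}
  \item $\beta_m(\theta)^{\mu}\le\beta_m(\theta^\circ)\le\beta_m(\theta)^{1/\mu}$.
  \item $\beta_m(\theta)^{t}\le\beta_m(\theta^\vee)\le\beta_m(\theta)^{1/t}$.
  \item $\beta_m(\theta)^{\mu t}\le\beta_m(\theta^\bullet)\le\beta_m(\theta)^{1/(\mu t)}$.
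  \end{enumerate}
  For every $R$ and $m$, each of these six inequalities fails for some free
  $\theta$ if $\mu$, $t$, or $\mu t$, respectively, is replaced by a smaller
  positive number.
\end{thm}
\begin{proof}
  If $f$ and $g$ are admissible and $g(1)\le Af(1)$, then \eqref{eq:concave} gives
  \[
    g(m)\le\max(1,m)\,g(1)\le A\max(1,m)\max(1,1/m)\,f(m)=A\mu f(m).
  \]
  Parts (i) and (iii) thus follow from Proposition~\ref{prop:basic}(i) and (iv).
  Part (ii) follows from Proposition~\ref{prop:basic}(ii) and $P(tm)\le tP(m)$.

  For optimality, we use the following limits of $(P_\theta,P_{\theta^\sigma})$. The
  first three come from Theorem~\ref{thm:staircase} and \eqref{eq:axes}.
  \begin{center}
    \begin{tabular}{c|l|c|c}
      $\sigma$ & source & limit & larger value divided by smaller\\ \hline
      $\circ$ & $\cC=\{(1,0,0)\}$ & $(1,m)$ & $\mu$\\
      $\vee$ & $\cC=\{(0,1,0)\}$ & $(m,tm)$ & $t$\\
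      $\bullet$ & $\cC=\{(1,0,0)\}$ & $(1,tm)$ & $\mu t$ if $m\ge1$\\
      $\bullet$ & Example~\ref{ex:scalar} & $(t,m)$ & $\mu t$ if $m\le1$
    \end{tabular}
  \end{center}
  In each part, one of the two inequalities is therefore optimal for free $\theta$.
  Replacing $\theta$ by $\theta^\sigma$ shows that the other is too.
\end{proof}

\begin{cor}
  The following are equivalent:
  \begin{enumerate}
  \item $R$ is Frobenius.
  \item $\ask(\theta^\vee)=\frac{\card W}{\card V}\ask(\theta)$ for all free $\theta$.
  \item $\ask(\theta^\bullet)=\ask(\theta)$ for all free $\theta$.
  \end{enumerate}
  In that case, both identities hold for all $\theta$.
\end{cor}
\begin{proof}
  Take $m=1$ in Theorem~\ref{thm:main}. Note that $\card{W^*}=\card W$ if $W$ is
  free, and also if $t=1$, by Lemma~\ref{lem:type}(i) and reflexivity.
\end{proof}

\begin{rem}
  The hypothesis on $W$ is necessary. Suppose that $0\ne w\in W$ is annihilated
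  by all of $W^*$. Take $M=V=R$ and $x*a=xaw$. Then $\beta_m(\theta)<1$, while
  $\beta_m(\theta^\vee)=\beta_m(\theta^\bullet)=1$.
\end{rem}

\subsection{Completeness}

We now show that Proposition~\ref{prop:basic} leaves nothing out.

\begin{thm}
  \label{thm:complete}
  Let $R$ have type $t$.
  \begin{enumerate}
  \item A triple $(w_1,w_2,w_3)$ is a limit of
    $(P_\theta,P_{\theta^\vee},P_{\theta^\bullet})$ on $\{1\}$ if and only if
    $0\le w_i\le tw_j$ for all $i$ and $j$.
  \item A pair $(f,g)$ is a limit of $(P_\theta,P_{\theta^\vee})$ if and only if $f$
    and $g$ are admissible and
    \[ g(m)\le f(tm),\qquad f(m)\le g(tm)\qquad(m>0). \]
  \item A pair $(f,g)$ is a limit of $(P_\theta,P_{\theta^\circ})$ if and only if $f$
    and $g$ are admissible and
    \[ g(m)\le mf(1/m),\qquad f(m)\le mg(1/m)\qquad(0<m\le1). \]
    If $R$ is Frobenius, then the same is true for $(P_\theta,P_{\theta^\bullet})$.
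  \end{enumerate}
\end{thm}
\begin{proof}
  The last assertion reduces to the preceding one by \eqref{eq:frob}, on passing
  from $\theta$ to $\theta^\vee$. All conditions are necessary by
  Proposition~\ref{prop:basic}. We prove that they are sufficient.
  \begin{enumerate}
  \item The set described is the cone over the cube $[1,t]^3$, so it suffices to
    obtain the vertices of that cube. Theorem~\ref{thm:staircase} with
    $\cC=\{(0,0,1)\}$ yields $(t,1,1)$, and Example~\ref{ex:scalar} yields $(t,t,1)$.
    Since $P_{\theta_{ij}}(1)=P_{\theta_{ji}}(1)$, permuting the axes of an array
    permutes the three numbers under consideration. Finally, $(1,1,1)$ is
    proportional to $(t,1,1)+(1,t,1)+(1,1,t)$.

  \item Let $S\subset(0,\infty)$ be finite and non-empty. For $s\in S$, let $u+vm$ be
    a supporting line of $f$ at $s$, and put $c=(u,v,0)$. Then
    $\ell_{12}^c(m)=u+vm\ge f(m)$, with equality at $s$, and
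    \[ \ell_{13}^c(m)=u+vtm\ge f(tm)\ge g(m). \]
    Likewise, a supporting line $u+vm$ of $g$ at $s$ gives the point $(u,0,v)$, for
    which the roles of $f$ and $g$ are reversed. Let $\cC$ consist of all these
    points. Then $L_{12}^{\cC}=f$ and $L_{13}^{\cC}=g$ on $S$, and
    Theorem~\ref{thm:staircase} applies.

  \item As in (ii), and by symmetry in $f$ and $g$, it suffices to find for each
    supporting line $u+vm$ of $f$ a point $c$ with $\ell^c_{12}(m)=u+vm$ and
    $\ell_{21}^c\ge g$. The conditions at $m=1$ give $f(1)=g(1)$, so
    $u+v\ge g(1)$. Write a supporting line of $g$ at $1$ as
    $\gamma(1-m)+g(1)m$, where $\gamma\ge0$. Define
    \[ c_1=u,\qquad c_2=\min(v,\gamma),\qquad c_3=(v-c_2)/t. \]
    Then $\ell_{12}^c(m)=u+vm$ and $\ell_{21}^c(m)=c_2(1-m)+(u+v)m$. If $c_2=\gamma$ or
    $m\ge1$, then
    \[ \ell_{21}^c(m)\ge\gamma(1-m)+g(1)m\ge g(m). \]
    In the remaining case, $c_2=v$ and $m<1$, so that
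    \[ \ell_{21}^c(m)=m(u+v/m)\ge mf(1/m)\ge g(m).\qedhere \]
  \end{enumerate}
\end{proof}

\section{Effects of Knuth duality on moments II: triples}

In this section, $R$ is a Frobenius ring. Write
$(P_1,P_2,P_3)=(P_\theta,P_{\theta^\circ},P_{\theta^\bullet})$ and
$\card c=c_1+c_2+c_3$. Theorem~\ref{thm:staircase} now says that the functions
\begin{equation}
  \label{eq:Li}
  L_i^{\cC}(m)=\min_{c\in\cC}\bigl(c_i(1-m)+\card c\,m\bigr)\qquad(i=1,2,3)
\end{equation}
form a limit of $(P_1,P_2,P_3)$.

\subsection{Polynomial identities}

The following shows that \eqref{eq:old} has no counterpart, in the form of an
identity, for the higher moments of $\theta$, $\theta^\circ$, and $\theta^\bullet$.

\begin{thm}
  \label{thm:independent}
  As functions of $\theta$, the quantities $\card M$, $\card V$, $\card W$,
  $\ask(\theta)$, and
  \[
    \ask^m(\theta),\quad\ask^m(\theta^\circ),\quad\ask^m(\theta^\bullet)
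    \qquad(m=2,3,\dotsc)
  \]
  are algebraically independent over $\CC$.
\end{thm}
\begin{proof}
  We may replace each $\ask^m$ by $\beta_m$. All quantities are non-zero and
  multiplicative on direct sums. By the linear independence of characters of a
  monoid, it suffices to show that no non-trivial Laurent monomial in them is
  identically~$1$.

  Consider such a monomial. Evaluating it on zero maps between free modules shows
  that $\card M$, $\card V$, and $\card W$ do not occur. Taking logarithms, we obtain
  a finite linear relation
  \[ eP_1(1)+\sum_{i=1}^3\sum_{m\ge2}e_{i,m}P_i(m)=0, \]
  which then holds for all limits. For an integer $k\ge1$, take
  $\cC=\{(k,0,0),(0,1,0),(0,0,1)\}$. For $m\ge1$, we have $L_1^{\cC}(m)=\min(k,m)$ and
  $L_2^{\cC}(m)=L_3^{\cC}(m)=1$. Subtracting the relations for $k$ and $k-1$ gives
  $\sum_{m\ge k}e_{1,m}=0$ for each $k\ge2$. Hence all $e_{1,m}$ vanish. By symmetry,
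  so do all $e_{i,m}$, and then $e=0$.
\end{proof}

\subsection{Small moments}

The proof of the next inequality uses the classical $L^2$-bound for bilinear
character sums, often attributed to Vinogradov or to Lindsey.

\begin{thm}
  \label{thm:three}
  \quad
  \begin{enumerate}
  \item $\beta_{1/2}(\theta)\,\beta_{1/2}(\theta^\circ)\,\beta_{1/2}(\theta^\bullet)
    \ge\beta_1(\theta)^2$.
  \item Let $f_1,f_2,f_3$ be admissible. Then $(f_1,f_2,f_3)$ is a limit of
    $(P_1,P_2,P_3)$ on $I=(0,\frac12]\cup\{1\}$ if and only if the $f_i(1)$ have a
    common value $w$ and
    \[ f_1(\tfrac12)+f_2(\tfrac12)+f_3(\tfrac12)\le2w. \]
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) Each local factor of $R$ has a unique minimal ideal. Choose an additive
  character $\chi$ of $R$ which is non-trivial on each of them, and hence on each
  non-zero ideal of $R$. For a module $U$ and $\phi\in U^*$, the average
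  $\EE_{y\in U}\chi(y\phi)$ is then $1$ if $\phi=0$ and $0$ otherwise. In particular,
  $\delta(a,x)=\EE_{\psi\in W^*}\chi((x*a)\psi)$.

  Fix $\psi\in W^*$ and let $K=\Ker(\psi\theta^\bullet)\subset V$. For a real function
  $G$ on $V$,
  \[
    \EE_a\Bigl\lvert\EE_x\chi((x*a)\psi)G(x)\Bigr\rvert^2
    =\EE_{x,x'}1_K(x-x')G(x)G(x')\le\frac{\card K}{\card V}\lVert G\rVert_2^2.
  \]
  Here $\card K/\card V=\card{\Img(\psi\theta^\bullet)}^{-1}$. Applying the
  Cauchy--Schwarz inequality in $a$ and averaging over $\psi$, we find that for
  each real function $F$ on $M$,
  \begin{equation}
    \label{eq:lindsey}
    \EE_{a,x}\delta(a,x)F(a)G(x)\le\beta_{1/2}(\theta^\bullet)\,
    \lVert F\rVert_2\lVert G\rVert_2.
  \end{equation}
  Take $F(a)=\card{\Img(a\theta)}^{-1/2}$ and $G(x)=\card{\Img(x\theta^\circ)}^{-1/2}$,
  and write $b=\beta_1(\theta)$. By \eqref{eq:marginals},
  \[
    \EE\delta=\lVert F\rVert_2^2=\lVert G\rVert_2^2=b,\qquad
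    \EE(\delta/F)=\beta_{1/2}(\theta),\qquad
    \EE(\delta/G)=\beta_{1/2}(\theta^\circ).
  \]
  H\"older's inequality with exponents $(3,3,3)$ and \eqref{eq:lindsey} now give
  \[
    b^3\le\EE(\delta FG)\,\EE(\delta/F)\,\EE(\delta/G)
    \le b\,\beta_{1/2}(\theta^\bullet)\,\beta_{1/2}(\theta)\,\beta_{1/2}(\theta^\circ).
  \]

  (ii) Necessity follows from (i) and Theorem~\ref{thm:main}. For sufficiency, put
  $\gamma_i=2f_i(\frac12)-w$. Then $\gamma_i\ge0$ by \eqref{eq:concave}, and
  $\gamma_1+\gamma_2+\gamma_3\le w$. The line $h_i(m)=\gamma_i(1-m)+wm$ agrees with
  $f_i$ at $\frac12$ and $1$. By concavity, $h_i\ge f_i$ on $I$.

  Let $\{i,j,k\}=\{1,2,3\}$ and $s\in I$. Let $u+vm$ be a supporting line of $f_i$ at
  $s$ if $s<\frac12$, and let it be $h_i$ otherwise. In both cases, this line
  dominates $f_i$ on $I$ and agrees with it at $s$. Moreover, $u\ge0$, $u+v\ge w$,
  and, by concavity, $v\ge w-\gamma_i\ge\gamma_j+\gamma_k$. We may therefore choose
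  $c$ with
  \[ c_i=u,\qquad c_j\ge\gamma_j,\qquad c_k\ge\gamma_k,\qquad c_j+c_k=v. \]
  Then $c_i(1-m)+\card cm=u+vm$. For $m\in I$, we also have
  $c_j(1-m)+\card cm\ge h_j(m)\ge f_j(m)$, and likewise for $k$. Given a finite
  non-empty $S\subset I$, let $\cC$ consist of these points for all $i$ and all
  $s\in S$. Then $L_i^{\cC}=f_i$ on $S$ for each $i$.
\end{proof}

\begin{rem}
  Part (i) is not a consequence of the inequalities for pairs. The functions
  $f_1=f_2=f_3=(1+m)/2$ satisfy the conditions of
  Theorem~\ref{thm:complete}(iii) in pairs, but $\sum_if_i(\frac12)=\frac94>2$.
\end{rem}

\subsection{Example: large moments}
\label{ss:large}

Choosing $c\in\cC$ with $\card c$ minimal shows that the limits \eqref{eq:Li} satisfy
\begin{equation}
  \label{eq:guess}
  P_1(m)+P_2(m)+P_3(m)\le(2m+1)P_1(1)
\end{equation}
for all $m>0$. By Theorem~\ref{thm:three}(i) and concavity, every $\theta$ satisfies
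\eqref{eq:guess} for $m\le\frac12$. One might therefore expect staircase arrays to
account for all limits of $(P_1,P_2,P_3)$. They do not.

\begin{prop}
  Let $R=\FF_q$ and $m>1$. Then \eqref{eq:guess} fails for some $\theta$.
\end{prop}
\begin{proof}
  For $\{i,j,k\}=\{1,2,3\}$, let $U_i$ be the space of tuples
  $(y_i,y_i',z_{jk},z_{kj})$ of two row vectors in $\FF_q^n$ and two matrices in
  $\Mat_n(\FF_q)$. Let $\theta\colon U_1\to\Hom(U_2,U_3^*)$ be given by the trilinear
  form
  \[ \sum_{i\ne j}y_i\,z_{ij}\,(y_j')^\top. \]
  By symmetry, $P_1=P_2=P_3$. Let $a=(y_1,y_1',z_{23},z_{32})$. The bilinear form on
  $U_2\times U_3$ defined by $a\theta$ is
  \[
    (y_1z_{12}+y_3z_{32})(y_2')^\top+(y_1z_{13}+y_2z_{23})(y_3')^\top
    +y_2\bigl(z_{21}(y_1')^\top\bigr)+y_3\bigl(z_{31}(y_1')^\top\bigr).
  \]
  Its rank is $4n$ if $y_1$ and $y_1'$ are both non-zero. If $y_1\ne0=y_1'$, its rank
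  is $2n$, and by symmetry the same holds if $y_1=0\ne y_1'$. If both vanish, its
  rank is $\rk(z_{23})+\rk(z_{32})$. Hence
  \[
    \beta_s(\theta)=(1-q^{-n})^2q^{-4ns}+2q^{-n}(1-q^{-n})q^{-2ns}
    +q^{-2n}\Bigl(\EE_zq^{-s\rk(z)}\Bigr)^2.
  \]
  By Lemma~\ref{lem:random}, the last term is at most $q^{-2n-2ns+o(n)}$. For fixed
  $s>\frac12$ and $n\to\infty$, we thus have
  $\beta_s(\theta)=(2+o(1))q^{-(2s+1)n}$. It follows that
  $\beta_m(\theta)^3/\beta_1(\theta)^{2m+1}\to4^{1-m}<1$.
\end{proof}

\begin{qu}
  For $m>\frac12$, what is the supremum of $(P_1(m)+P_2(m)+P_3(m))/P_1(1)$ over all
  non-zero $\theta$? Is it asymptotic to $2m$ as $m\to\infty$?
\end{qu}

\section{Class sizes and character degrees of $p$-groups}

Let $G$ be a finite $p$-group of nilpotency class less than $p$, and let $\fg$ be its
Lie ring under the Lazard correspondence. Regard $\ad\colon\fg\to\Hom(\fg,\fg)$ as a
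module representation over a suitable Frobenius ring $\ZZ/p^n$. We use two facts; see
\cite[\S3]{OBV}. First, the conjugacy class of $a\in G$ has size $\card{\Img(a\ad)}$.
Secondly, by the Kirillov orbit method, the irreducible characters $\chi$ of $G$
correspond bijectively to the co-adjoint orbits in $\fg^*$, and the orbit of $\psi$
has size $\chi(1)^2=\card{\Img(\psi\ad^\bullet)}$. With $C$ running over the conjugacy
classes and $\chi$ over the irreducible characters, we obtain
\[
  \beta_m(\ad)=\beta_m(\ad^\circ)=\frac1{\card G}\sum_C\card C^{1-m},\qquad
  \beta_m(\ad^\bullet)=\frac1{\card G}\sum_\chi\chi(1)^{2-2m}.
\]
Theorems~\ref{thm:complete}(iii) and \ref{thm:three}(i) now give the following.

\begin{cor}
  Let $\mathrm k(G)$ be the class number of $G$ and let $m\ge1$. Then:
  \begin{enumerate}
  \item $\displaystyle\Bigl(\frac1{\card G}\sum_C\card C^{1-m}\Bigr)^{1/m}
    \le\frac1{\card G}\sum_\chi\chi(1)^{2-2/m}$.
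  \item $\displaystyle\Bigl(\frac1{\card G}\sum_\chi\chi(1)^{2-2m}\Bigr)^{1/m}
    \le\frac1{\card G}\sum_C\card C^{1-1/m}$.
  \item $\displaystyle\card G\,\mathrm k(G)^2
    \le\Bigl(\sum_C\card C^{1/2}\Bigr)^2\sum_\chi\chi(1)$. \qed
  \end{enumerate}
\end{cor}

For $m=1$, parts (i) and (ii) together say that $G$ has as many irreducible
characters as conjugacy classes.

\end{document}
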